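\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\b{\beta}
\def\D{\Delta}
\def\la{\lambda}
\def\p{\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[On the suspension bridge equation]{Ground and bound states for the suspension bridge equation in the whole range of speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling waves of the suspension bridge equation
$$ w_{tt}+\D^2 w+e^w-1=0, \qquad x\in\R^N. $$
We prove that an exponentially localized ground state exists for every speed $c\in(0,\sqrt2)$ and every $N\geq1$. For $N=1$ this settles a conjecture of Chen and McKenna, and we show that there are in fact infinitely many waves at each of these speeds. The same approach gives infinitely many homoclinic solutions of the Swift-Hohenberg equation in its whole saddle-focus range.
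\end{abstract}

\maketitle

\section{Introduction}

Since the work of McKenna and Walter \cite{mw}, much attention has been paid to the traveling waves of the equation
\begin{equation}\label{wave}
w_{tt}+\D^2w+f(w)=0,\qquad x\in\R^N.
\end{equation}
It describes a beam ($N=1$) or a plate ($N=2$) held by cables that resist stretching but not compression. The original model has $f(s)=\max\{s,-1\}$. Chen and McKenna \cite{cm} proposed the smooth version $f(s)=e^s-1$, which has become the standard one. For this choice, writing $x=(x_1,y)$ and $w=u(x_1-ct,y)$, we arrive at
\begin{equation}\label{bridge}
\D^2u+\b\,\p_1^2u+e^u-1=0 \quad\mbox{in }\R^N,\qquad \b=c^2.
\end{equation}
Localized solutions are critical points of the action
$$ \frac12\int_{\R^N}|\D u|^2-\frac\b2\int_{\R^N}|\p_1u|^2+\int_{\R^N}(e^u-1-u), $$
whose second variation at $0$ is coercive exactly when $\b<2$.

Chen and McKenna conjectured that, for $N=1$, a nontrivial solution vanishing at infinity exists for every $c\in(0,\sqrt2)$. Smets and van den Berg \cite{sv} proved this for almost every $c$. Santra and Wei \cite{sw} covered all $c<0.7427$ by means of the Morse index. Computer-assisted proofs give $36$ solutions at $c=1.3$ (see \cite{bhmp}) and existence for all $c^2\in[0.5,1.9]$ (see \cite{bblm}). Bifurcation theory \cite{ip} applies in a neighborhood of $\sqrt2$ of unspecified size.

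Less is known for $N\geq2$. Localized waves were computed numerically by Hor\'ak and McKenna \cite{hm}, and ground states of \eqref{wave} have been found for other classes of nonlinearities, see \cite{km,lev}. For \eqref{bridge} there are computer-assisted proofs, at particular speeds, of periodic waves \cite{abl} and of waves on a strip \cite{ac}. We are not aware of an existence theorem for fully localized waves in the plane.

After some preliminaries in Section 2, we set up the variational argument in Section 3. In Section 4 we prove our main result:

\begin{theorem}\label{teo1}
Let $N\geq1$ and $\b\in(0,2)$. Then \eqref{bridge} has a ground state, that is, a smooth nontrivial solution $u\in H^2(\R^N)\cap L^\infty(\R^N)$ whose action is the least among all nontrivial solutions in that space.
\end{theorem}

The difficulty is that Palais-Smale sequences are not known to be bounded. We follow the strategy used by Ianni and Ruiz \cite{ir} for the static Schr\"odinger-Poisson-Slater problem. The monotonicity trick \cite{jeanjean,struwe} gives solutions for almost every value of the parameter; this is also the method of \cite{sv}. Being exact solutions, they satisfy integral identities that a Palais-Smale sequence need not satisfy. These identities are used to bound them, and so to reach the remaining values.

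In \cite{ir} the action, the Nehari identity and the Pohozaev identity form a linear system that determines every term of the functional. For \eqref{bridge} that system has one unknown too many. We close it with an additional relation, obtained by testing the equation with
$$ 4(e^{u/2}-1)-\D u-\b u. $$
The terms with derivatives then form a perfect square, up to an error that involves only derivatives in $y$. That error is controlled by the Pohozaev identities in the transversal directions, which play a similar role for the Gross-Pitaevskii equation in \cite{br,maris}. The outcome is a bound for \emph{all} solutions with bounded action. In contrast with \cite{sw}, and with the recent solution \cite{glqw} of the analogous problem for the planar Gross-Pitaevskii equation, no information on the Morse index is needed.

The papers \cite{sw,sv} also deal with the Swift-Hohenberg equation
\begin{equation}\label{sh}
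U''''+\b U''+U^3-U=0\quad\mbox{in }\R,
\end{equation}
see \cite{pt} for background. For $\b\in(0,\sqrt8)$ the equilibria $\pm1$ are saddle-foci. Homoclinic solutions were found in \cite{sv} for almost every such $\b$, and in \cite{sw} for all $\sqrt\b<0.9342$. In Section 5 we close the system by a weighted Pohozaev identity and obtain the whole interval:

\begin{theorem}\label{teo2}
For every $\b\in(0,\sqrt8)$, equation \eqref{sh} has a nonconstant solution $U>-1$ with $U-1\in H^4(\R)$.
\end{theorem}

Section 6 deals with multiplicity in one dimension. Homoclinic orbits to a saddle-focus are known to be accompanied by multi-bump ones under suitable hypotheses, see \cite{champneys,devaney,harterich}. We use a version of that argument which requires neither transversality nor symmetry of the first orbit.

\begin{theorem}\label{teo3}
Let $N=1$. For every $\b\in(0,2)$, equation \eqref{bridge} has infinitely many solutions in $H^4(\R)$, no two of which are translates of each other. The same is true of the solutions in Theorem \ref{teo2}, for every $\b\in(0,\sqrt8)$.
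\end{theorem}

Finally, in Section 7 we check that the waves decay exponentially in every dimension.

\section{Preliminaries}

We treat both problems in the form
\begin{equation}\label{eq}
\D^2u+\b\,\p_1^2u+f(u)=0\quad\mbox{in }\R^N,
\end{equation}
where $f$ is one of the following truncated nonlinearities:
\begin{enumerate}
\item[(B)] $N\geq1$, $K\geq4$, $f(s)=e^s-1$ for $s\leq K$, and $f(s)=e^K(1+s-K)-1$ for $s>K$;
\item[(S)] $N=1$, $f(s)=s(s+1)(s+2)$ for $s\geq-2$, and $f(s)=0$ for $s<-2$.
\end{enumerate}
Case (S) corresponds to \eqref{sh} with $U=1+u$; the truncation is taken from \cite{sv}. We set
$$ F(s)=\int_0^sf,\qquad \rho(s)=f(s)-f'(0)s,\qquad \b^*=2\sqrt{f'(0)}, $$
and always assume $0<\b<\b^*$. In both cases $F\geq0$, and $F(s)\leq|s|$ for $s\leq0$.

Let $E=H^2(\R^N)$, with norm $\|u\|^2=\int|\D u|^2+f'(0)u^2$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, and
$$ A(u)=\int|\D u|^2,\quad B(u)=\int|\p_1u|^2,\quad W(u)=\int F(u),\quad M=A+B+W. $$
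Put $q=2+\frac{2}{N+1}$. The function $f$ is Lipschitz and $|\rho(s)|\leq C|s|^{q-1}$. This holds on $\R$ in case (B), and on bounded intervals in case (S), where it suffices because $E\subset L^\infty(\R)$. Hence
$$ I_\b=\tfrac12A-\tfrac\b2B+W $$
is of class $C^1$ on $E$, and its critical points are the solutions of \eqref{eq} in $E$. By the usual bootstrap they belong to $W^{4,r}(\R^N)$ for all $r\in[2,\infty)$. In particular they are bounded and tend to zero at infinity.

Plancherel's theorem gives $\b^*B(u)\leq\|u\|^2$. Therefore, on bounded subsets of $E$,
\begin{equation}\label{small}
\min\{2I_\b(u),\,I_\b'(u)u\}\geq\Big(1-\frac\b{\b^*}\Big)\|u\|^2-C\|u\|_q^q.
\end{equation}
By the Sobolev inequality, for each $\b_1<\b^*$ there is $\eta>0$ such that
\begin{equation}\label{eta}
\|u\|\geq\eta\quad\mbox{for every nontrivial critical point of $I_\b$, $\b\leq\b_1$.}
\end{equation}

Let us record the Nehari and Pohozaev identities. We denote
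$$ T(u)=\sum_{j=2}^N\int|\nabla\p_ju|^2, $$
with $T=0$ if $N=1$.

\begin{proposition}\label{poho}
Every critical point $u$ of $I_\b$ satisfies
\begin{gather}
A-\b B+\int uf(u)=0,\qquad I_\b(u)=\int\Big(F(u)-\frac12uf(u)\Big),\label{nehari}\\
T=\frac{N-1}2I_\b(u),\qquad A=2W+(N-2)I_\b(u).\label{eqpoho}
\end{gather}
\end{proposition}

\begin{proof}
Testing with $u$ gives \eqref{nehari}. Next we test with $\chi(x/R)\,x_j\p_ju$, where $\chi$ is a cut-off function, and let $R\to\infty$. Since $\D(x_j\p_ju)=x_j\p_j\D u+2\p_j^2u$, we obtain
$$ 2\int|\nabla\p_ju|^2-\b\,\delta_{1j}B=I_\b(u),\qquad j=1,\dots,N. $$
The sum over $j\geq2$ is the first identity in \eqref{eqpoho}. The sum over all $j$ is $2A-\b B=NI_\b(u)$. Subtracting $A-\b B+2W=2I_\b(u)$ gives the second.
\end{proof}

To remove the truncation in case (B) we will use the fundamental solution of the linear part.

\begin{lemma}\label{green}
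Let $\b\in(0,2)$, and let $G$ be the kernel whose Fourier transform is $1/P$, where $P(\xi)=|\xi|^4-\b\xi_1^2+1$. Then $G$ is bounded from below, and $e^{\delta|x|}G\in L^1(\R^N)$ for some $\delta>0$.
\end{lemma}

\begin{proof}
We use the following standard fact, see \cite[Chapter VI, \S4]{stein}. Suppose that $m>0$ and $|\p^\alpha a(\xi)|\leq C_\alpha(1+|\xi|)^{-m-|\alpha|}$ for all $\alpha$. Then $a$ is the Fourier transform of an integrable function, which is bounded if $m>N$ and is $O(|x|^{m-N})$ if $m<N$.

Let $G_0>0$ be the Bessel kernel with symbol $(1+|\xi|^2)^{-2}$. Since $P\geq c(1+|\xi|)^4$, the symbol of $G-G_0$ satisfies the above condition with $m=6$, and hence also with $m=5$. If $N\leq5$, then $G-G_0$ is bounded. If $N\geq6$, then $|G-G_0|\leq C|x|^{5-N}$, whereas $G_0\geq c|x|^{4-N}$ for $|x|\leq1$. In either case $G$ is bounded from below.

For small $\zeta\in\R^N$ the symbol $1/P(\xi+i\zeta)$ satisfies the condition with $m=4$. By Cauchy's theorem its kernel is $e^{\zeta\cdot x}G$. Taking for $\zeta$ small multiples of $\pm e_1,\dots,\pm e_N$ gives the last assertion.
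\end{proof}

We end this section with some facts about the case $N=1$. They hold for any locally Lipschitz $f$ that is smooth near $0$, with $f(0)=0$ and $\b^2<4f'(0)$. The Hamiltonian
\begin{equation}\label{ham}
H=u'u'''-\tfrac12(u'')^2+\tfrac\b2(u')^2+F(u)
\end{equation}
is constant along solutions. The roots of $\la^4+\b\la^2+f'(0)=0$ are $\pm\la$ and $\pm\bar\la$, with $\la=a+i\omega$ and $a,\omega>0$. We introduce linear coordinates $z=(z_+,z_-)\in\mathbb C^2$ in phase space by
$$ u^{(k)}=\re\big(\la^kz_++(-\la)^kz_-\big),\qquad k=0,1,2,3. $$
Near the origin,
\begin{equation}\label{focus}
z_\pm'=\pm\la z_\pm+O(|z|^2),\qquad H=\re(\kappa z_+z_-)+O(|z|^3),
\end{equation}
for some $\kappa\neq0$. Indeed, the quadratic part of $H$ is nonzero and invariant under the linearized flow, and the only invariant quadratic monomials are $z_+z_-$ and its conjugate.

Consider a nontrivial solution with $z\to0$ as $x\to+\infty$. By the stable manifold theorem it decays exponentially and $z_+=o(|z_-|)$. Thus $z_-'=(-\la+o(1))z_-$ and $u=\re z_-+o(|z_-|)$. In particular,
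\begin{equation}\label{osc}
\mbox{such a solution changes sign infinitely many times as $x\to+\infty$.}
\end{equation}

\section{From almost every speed to every speed}

In this section $f$ is as in (B) or (S), and $\b_0\in(0,\b^*)$ is fixed. Dilating a nonnegative test function, we find $\psi\geq0$ in $C_0^\infty(\R^N)$ with $A(\psi)<\b_0B(\psi)$. Then
$$ I_{\b_0}(-t\psi)\leq\frac{t^2}2\big(A(\psi)-\b_0B(\psi)\big)+t\int\psi\to-\infty\quad\mbox{as }t\to+\infty. $$
Choose $u_*=-t_*\psi$ with $t_*>0$ and $I_{\b_0}(u_*)<0$, and put
$$ \Lambda_0=\max_{t\geq0}I_{\b_0}(-t\psi). $$
In case (B), $\Lambda_0$ does not depend on $K$. Let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to E$ from $0$ to $u_*$, and define
$$ d_\b=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}I_\b(\gamma(t)),\qquad \b\in[\b_0,\b^*). $$
By \eqref{small} we have $0<d_\b\leq\Lambda_0$. The map $\b\mapsto d_\b$ is nonincreasing, and so it is differentiable almost everywhere.

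The next statement is the monotonicity trick. We give the proof because $M$ does not control the norm in case (S).

\begin{proposition}\label{trick}
If $d$ is differentiable at $\b\in(\b_0,\b^*)$, there is a sequence $\{u_n\}\subset E$ with $I_\b(u_n)\to d_\b$, $I_\b'(u_n)\to0$ and $M(u_n)$ bounded.
\end{proposition}

\begin{proof}
Take $\b_n=\b-\e_n$ with $\e_n\downarrow0$, and $L>0$ such that $d_{\b_n}\leq d_\b+L\e_n$. Choose $\gamma_n\in\Gamma$ on which
$$ I_\b\leq I_{\b_n}\leq d_\b+(L+1)\e_n. $$
Since $I_{\b_n}-I_\b=\e_nB/2$, the points of $\gamma_n$ where $I_\b\geq d_\b-\e_n$ belong to $S=\{B\leq2L+4\}$.

Suppose that there is no Palais-Smale sequence at level $d_\b$ within distance $1$ of $S$. The quantitative deformation lemma \cite[Lemma 2.3]{willem} then gives $\e>0$ and a continuous map $\sigma:E\to E$ that fixes $0$ and $u_*$, does not increase $I_\b$, and sends $S\cap\{I_\b\leq d_\b+\e\}$ into $\{I_\b\leq d_\b-\e\}$. For large $n$ we get $\max I_\b(\sigma\circ\gamma_n)<d_\b$, which is impossible.

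So there is a Palais-Smale sequence at level $d_\b$ with $B(u_n)$ bounded. Then $A+2W=2I_\b+\b B$ is bounded as well.
\end{proof}

Bounded Palais-Smale sequences split in the usual way.

\begin{proposition}\label{split}
Let $\{u_n\}$ be a bounded Palais-Smale sequence of $I_\b$ at level $\ell$, with $\liminf\|u_n\|>0$. Then there are $k\geq1$ nontrivial critical points $v_1,\dots,v_k$ such that $\ell=\sum_iI_\b(v_i)$.
\end{proposition}

\begin{proof}
By \eqref{small}, $u_n$ does not tend to $0$ in $L^q(\R^N)$. We apply the vanishing lemma of Lions \cite[Lemma I.1]{lions}. After translating and passing to a subsequence, $u_n\to v_1\neq0$ weakly in $E$ and almost everywhere, and $v_1$ is a critical point.

Let $w_n=u_n-v_1$. Since $f$ is Lipschitz on the range of the functions involved,
$$ |f(u_n)-f(w_n)-f(v_1)|\leq C|v_1|,\qquad |F(u_n)-F(w_n)-F(v_1)|\leq C|v_1||w_n|. $$
The first difference tends to $0$ in $L^2$ by dominated convergence. The second tends to $0$ in $L^1$, because $|w_n|\rightharpoonup0$ in $L^2$. Hence $\{w_n\}$ is a bounded Palais-Smale sequence at level $\ell-I_\b(v_1)$, and $\|w_n\|^2=\|u_n\|^2-\|v_1\|^2+o(1)$.

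If a subsequence of $w_n$ tends to $0$, the proof is complete. Otherwise we repeat the argument with $w_n$. By \eqref{eta} the process stops after finitely many steps.
\end{proof}

The existence problem is now reduced to two properties, which we verify in Sections 4 and 5:
\begin{enumerate}
\item[(P1)] For every $\b\in(0,\b^*)$, each Palais-Smale sequence of $I_\b$ along which $M$ is bounded is bounded in $E$.
\item[(P2)] Nontrivial critical points have positive action. Moreover, given $\Lambda>0$ and a compact set $J\subset(0,\b^*)$, the quantity $M(u)$ is bounded over all critical points $u$ of $I_\b$ with $\b\in J$ and $I_\b(u)\leq\Lambda$.
\end{enumerate}

\begin{theorem}\label{abstract}
Assume {\rm(P1)} and {\rm(P2)}. For every $\b\in(\b_0,\b^*)$, the functional $I_\b$ has a nontrivial critical point whose action is the least among all nontrivial critical points. This action is at most $\Lambda_0$.
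\end{theorem}

\begin{proof}
{\bf Step 1.} Let $\b$ be a point of differentiability of $d$. By Proposition \ref{trick}, (P1) and Proposition \ref{split}, $d_\b$ is a sum of actions of nontrivial critical points. These actions are positive, so each is at most $\Lambda_0$.

\medskip

{\bf Step 2.} Let $\b_n\to\b\in(\b_0,\b^*)$, and let $u_n$ be nontrivial critical points of $I_{\b_n}$ with $I_{\b_n}(u_n)\to\ell<\infty$. We claim that $I_\b$ has a nontrivial critical point with action at most $\ell$. By (P2), $M(u_n)$ is bounded. Hence
$$ |I_\b(u_n)-I_{\b_n}(u_n)|=\tfrac12|\b-\b_n|B(u_n)\to0,\qquad \|I_\b'(u_n)\|\leq|\b-\b_n|B(u_n)^{1/2}\to0. $$
By (P1) the sequence is bounded in $E$, and by \eqref{eta} it stays away from $0$. The claim follows from Proposition \ref{split} and the positivity of the actions.

\medskip

{\bf Step 3.} Given $\b\in(\b_0,\b^*)$, we approximate it by points of differentiability. Steps 1 and 2 give a nontrivial critical point of $I_\b$ with action at most $\Lambda_0$. To conclude, we apply Step 2 with $\b_n=\b$ to a minimizing sequence of nontrivial critical points.
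\end{proof}

\section{Ground states for the exponential nonlinearity}

Throughout this section we are in case (B). Here $f$ is increasing, and
\begin{equation}\label{elem}
\tfrac13\min\{s^2,|s|\}\leq F(s)\leq sf(s),\qquad 0\leq\rho(s)\leq sf(s).
\end{equation}
For the last inequality, note that $\rho=F$ on $(-\infty,K]$ and $\rho\leq f$ on $[K,\infty)$. We begin with an estimate that implies (P1).

\begin{lemma}\label{L2}
There is $C_N>0$, depending only on $N$, such that
$$ \|u\|_2\leq\sqrt{3W(u)}+C_NR^{N/2}W(u)+R^{-2}\sqrt{A(u)} $$
for all $u\in E$ and all $R>0$.
\end{lemma}

\begin{proof}
Write $u=u_1+u_2$, where $u_1=u$ on $\{|u|\leq1\}$ and $u_1=0$ elsewhere. By \eqref{elem}, $\|u_1\|_2^2\leq3W$ and $\|u_2\|_1\leq3W$. On $\{|\xi|\leq R\}$ we estimate $\hat u_1$ in $L^2$ and $\hat u_2$ in $L^\infty$. On $\{|\xi|>R\}$ we use $|\hat u|\leq R^{-2}|\widehat{\D u}|$.
\end{proof}

The integrand $F(s)-\frac12sf(s)$ in \eqref{nehari} is negative for $s>0$, so Proposition \ref{poho} does not bound $W$ in terms of the action. The missing relation involves the function
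$$ g(s)=\int_0^s\sqrt{f'(t)}\,dt, $$
which equals $2(e^{s/2}-1)$ for $s\leq K$.

\begin{proposition}\label{key}
Let $u$ be a critical point of $I_\b$, and let $v=\D u+\b u$. Then
\begin{multline}\label{eqkey}
\int|\nabla(v-g(u))|^2+\int\big(2g(u)-\b u\big)f(u)\\
=\b\int\big(\b-2g'(u)\big)|\nabla_yu|^2-\b\,T(u).
\end{multline}
For $N=1$ the right-hand side is zero.
\end{proposition}

\begin{proof}
The equation can be written as
$$ \D v+f(u)=\b\D_yu. $$
We have $v\in H^2$. Also $f(u),g(u)\in H^1$, since $f$ and $g$ are Lipschitz and vanish at $0$. We multiply by $2g(u)-v$ and integrate. Using $f'=(g')^2$, the three terms are
\begin{align*}
\int\D v\,(2g(u)-v)&=\int|\nabla v|^2-2\int\nabla v\cdot\nabla g(u),\\
\int f(u)(2g(u)-v)&=\int|\nabla g(u)|^2+\int(2g(u)-\b u)f(u),\\
\int\D_yu\,(2g(u)-v)&=\int(\b-2g'(u))|\nabla_yu|^2-T(u).
\end{align*}
This gives \eqref{eqkey}.
\end{proof}

The next inequality allows us to combine \eqref{eqkey} with \eqref{nehari}.

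\begin{lemma}\label{Z}
For all $s\in\R$,
$$ Z(s):=6F(s)-5sf(s)+2g(s)f(s)\geq0. $$
\end{lemma}

\begin{proof}
We have $2g(4)=4(e^2-1)>20$, and $2g'\geq2e^2>5$ on $[4,\infty)$. So for $s\geq4$ we get $2g(s)\geq5s$, and $Z(s)\geq0$.

For $s\leq4$, put $t=e^{s/2}$. Then
$$ Z(s)=4e^{3s/2}+2e^s-4e^{s/2}-2-s(5e^s+1)=2(5t^2+1)\,\varphi(t), $$
where
$$ \varphi(t)=\frac{(2t+1)(t^2-1)}{5t^2+1}-\log t. $$
A computation gives
$$ \varphi'(t)=\frac{10t^5-25t^4+16t^3+2t^2-2t-1}{t(5t^2+1)^2}=\frac{(t-1)^3(10t^2+5t+1)}{t(5t^2+1)^2}. $$
Therefore $\varphi(t)\geq\varphi(1)=0$ for all $t>0$.
\end{proof}

We can now prove (P2), with constants that do not depend on the truncation.

\begin{theorem}\label{apriori}
Every nontrivial critical point of $I_\b$ has positive action. Given $\b_1<2$ and $\Lambda>0$, there is $C=C(N,\b_1,\Lambda)$, independent of $K$, such that
$$ \int uf(u)+M(u)+\|u\|_2\leq C $$
for every critical point $u$ of $I_\b$ with $0<\b\leq\b_1$ and $I_\b(u)\leq\Lambda$.
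\end{theorem}

\begin{proof}
Let $D=\int uf(u)$. By \eqref{nehari} and the definition of $Z$,
$$ \int Z(u)+(2-\b)D=6I_\b(u)+\int(2g(u)-\b u)f(u). $$
By Proposition \ref{key}, the last integral is at most $\b^2\|\nabla_yu\|_2^2$. Moreover,
$$ \|\nabla_yu\|_2^2\leq\|u\|_2\|\D_yu\|_2\leq\|u\|_2\sqrt{T(u)}. $$
Together with Lemma \ref{Z}, this yields
\begin{equation}\label{D}
(2-\b)D\leq6I_\b(u)+4\|u\|_2\sqrt{T(u)}.
\end{equation}
Suppose that $u\neq0$. If $N=1$, then $I_\b(u)>0$ by \eqref{D}. If $N\geq2$, then $T(u)>0$, and $I_\b(u)>0$ by \eqref{eqpoho}.

Now assume $I_\b(u)\leq\Lambda$. From \eqref{eqpoho} and \eqref{elem},
$$ T\leq N\Lambda,\qquad W\leq D,\qquad A\leq2D+N\Lambda. $$
Inserting Lemma \ref{L2} into \eqref{D}, we find that for every $R>0$
$$ (2-\b_1)D\leq6\Lambda+4\sqrt{N\Lambda}\Big(\sqrt{3D}+C_NR^{N/2}D+R^{-2}\sqrt{2D+N\Lambda}\Big). $$
We choose $R$ so small that $4\sqrt{N\Lambda}\,C_NR^{N/2}\leq(2-\b_1)/2$. The remaining terms on the right grow like $\sqrt D$, so $D$ is bounded. Hence $W$, $A$ and $\|u\|_2$ are bounded, and so is $B\leq\|u\|_2\sqrt A$.
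\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Fix $\b\in(0,2)$ and take $\b_0=\b/2$. Let $u$ be any critical point of $I_\b$ with $I_\b(u)\leq\Lambda_0$. The equation reads $u=-G\star\rho(u)$. By \eqref{elem}, Lemma \ref{green} and Theorem \ref{apriori},
\begin{equation}\label{upper}
u\leq\sup(-G)^+\int uf(u)\leq K_0,
\end{equation}
where $K_0$ does not depend on $K$.

Fix $K>\max\{K_0,4\}$. Properties (P1) and (P2) hold by Lemma \ref{L2} and Theorem \ref{apriori}. So Theorem \ref{abstract} gives a nontrivial critical point $u$ of least action, with $I_\b(u)\leq\Lambda_0$. By \eqref{upper} it solves \eqref{bridge}. It is bounded, and hence smooth.

Finally, let $\tilde u\in H^2\cap L^\infty$ be another nontrivial solution of \eqref{bridge}, with action at most $\Lambda_0$. It solves the problem truncated at any sufficiently high level, so \eqref{upper} gives $\tilde u\leq K_0$. Thus $\tilde u$ is a critical point of the functional truncated at $K$, and its action is at least that of $u$.
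\end{proof}

\begin{remark}
The same proof, with no truncation, applies in every dimension to the original nonlinearity $f(s)=\max\{s,-1\}$. In that case $g=f$ and $Z(s)=\max\{-1-s,0\}$.
\end{remark}

\section{The Swift-Hohenberg case; proof of Theorem \ref{teo2}}

We now turn to case (S). Here $F(s)=(s+s^2/2)^2$ for $s\geq-2$, and $F(s)=0$ for $s\leq-2$. We first show that the truncation is never reached; compare \cite{sv}.

\begin{lemma}\label{above}
Let $u\in C^4(\R)$ be a nonconstant solution of \eqref{eq} with $M(u)<\infty$. Then $H\equiv0$, $u>-2$, and $u(x)\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Since $u'\in H^1$, the function $u$ is uniformly continuous. As $W(u)<\infty$, the distance from $u(x)$ to $(-\infty,-2]\cup\{0\}$ tends to zero as $|x|\to\infty$. In particular $F(u)\to0$ and $u$ is bounded from above, so that $f(u)^2\leq CF(u)$. The equation now gives $u'\in H^3$. Hence $u'$, $u''$, $u'''$ tend to zero, and $H\equiv0$.

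Suppose that $u$ has a local minimum at $x_0$ with $u(x_0)\leq-2$. Then \eqref{ham} gives $u''(x_0)=0$, and minimality forces $u'''(x_0)=0$. By uniqueness for the Cauchy problem $u$ is constant, a contradiction.

Consequently, if $u\leq-2$ at some point, then $u\leq-2$ on a half-line. On that half-line $u'$ is a square integrable solution of $p'''+\b p'=0$, so it vanishes. Again $u$ would be constant. Thus $u>-2$.

At each end, $u$ tends either to $0$ or to $-2$. In the second case $w=u+2$ would be a positive solution of $w''''+\b w''+w(w-1)(w-2)=0$ tending to zero with its derivatives. Since $\b^2<8$, this contradicts \eqref{osc}.
\end{proof}

\begin{lemma}\label{P1S}
Property {\rm(P1)} holds.
\end{lemma}

\begin{proof}
Let $\{u_n\}$ be a Palais-Smale sequence with $M(u_n)$ bounded. It is enough to find $\delta>0$ such that $u_n\geq-2+\delta$ for large $n$, because then $F(u_n)\geq\delta^2u_n^2/4$.

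If there is no such $\delta$, then along a subsequence $u_n(x_n)\leq-2+o(1)$ for some points $x_n$. After a translation we may assume that $x_n>0$, $u_n(0)=-1$ and $u_n\leq-1$ on $[0,x_n]$. Up to a subsequence, $u_n$ converges weakly in $H^2_{loc}$ and locally uniformly to a solution $u$ with $M(u)<\infty$ and $u(0)=-1$. It is not constant, since $F(-1)>0$.

If $x_n$ has a bounded subsequence, then $u\leq-2$ at some point. Otherwise $u\leq-1$ on $[0,\infty)$. Both conclusions contradict Lemma \ref{above}.
\end{proof}

The function $f$ is not monotone, so Proposition \ref{key} is not available. We replace it by a Pohozaev identity with weight $u$.

\begin{proposition}\label{keyS}
Let $u$ be a nontrivial critical point of $I_\b$, and let $\phi=u+u^2/2$. Then
\begin{equation}\label{eqkeyS}
7I_\b(u)=\int\Big((u'')^2+\b\,\phi\,u''+2\phi^2\Big)+\int u^4(u+2).
\end{equation}
\end{proposition}

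\begin{proof}
By Lemma \ref{above}, $u>-2$ and $H\equiv0$. Note that $\int(u')^2u''=0$. Integrating $uH=0$, we get
$$ \int\Big(-\frac32u(u'')^2+\frac\b2u(u')^2+uF(u)\Big)=0. $$
Testing the equation with $\frac34u^2$, we get
$$ \int\Big(\frac32u(u'')^2-\frac{3\b}2u(u')^2+\frac34u^2f(u)\Big)=0. $$
We add these two identities, the first identity in \eqref{nehari}, and seven times the second one. The result is
$$ 7I_\b(u)=\int\Big((u'')^2-\b(1+u)(u')^2+(7+u)F(u)+\Big(\frac34u^2-\frac52u\Big)f(u)\Big). $$
Now $-\int(1+u)(u')^2=\int\phi\,u''$. Since $F(u)=u^2+u^3+\frac14u^4$ and $f(u)=2u+3u^2+u^3$, the last two terms of the integrand add up to
$$ 2u^2+2u^3+\tfrac52u^4+u^5=2\phi^2+u^4(u+2). \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $u$ be a nontrivial critical point. The last integral in \eqref{eqkeyS} is nonnegative. We also have $\phi^2=F(u)$ and $\sqrt8\,|\phi u''|\leq(u'')^2+2\phi^2$. Therefore
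$$ \Big(1-\frac\b{\sqrt8}\Big)\big(A(u)+2W(u)\big)\leq7I_\b(u). $$
In particular $I_\b(u)>0$, and hence $\b B(u)\leq A(u)+2W(u)$. This proves (P2).

Given $\b\in(0,\sqrt8)$, Lemma \ref{P1S} and Theorem \ref{abstract} with $\b_0=\b/2$ yield a nontrivial critical point $u$. By Lemma \ref{above}, $U=1+u$ is greater than $-1$ and solves \eqref{sh}.
\end{proof}

\section{Bound states for $N=1$}

In this section $f$ is either $e^s-1$ or the function in (S). We call a nontrivial solution homoclinic if $z\to0$ as $x\to\pm\infty$, in the coordinates of \eqref{focus}. Homoclinic solutions decay exponentially, so they are exactly the nontrivial solutions in $H^4(\R)$. In case (S) they all satisfy $u>-2$, by Lemma \ref{above}.

The idea, as in \cite{champneys,harterich}, is to follow the unstable manifold during its second passage near the origin. There it rotates so much that it must meet a point of symmetry.

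\begin{proof}[Proof of Theorem \ref{teo3}]
By Theorems \ref{teo1} and \ref{teo2} there is a homoclinic solution $u_0$. Assume, for a contradiction, that there are only finitely many up to translation.

\medskip

{\bf Step 1.} By \eqref{focus} we can fix $\delta>0$ such that, in the region $0<|z_-|\leq\delta$, $|z_+|\leq|z_-|$, the flow satisfies
\begin{equation}\label{cone}
|z_-|'\leq-\frac a2|z_-|,\qquad(\arg z_-)'\leq-\frac\omega2,\qquad\big(|z_+|^2-|z_-|^2\big)'>0.
\end{equation}
Taking $\delta$ smaller, we can also ensure that
\begin{equation}\label{notreal}
\kappa z_+z_-\notin\R\quad\mbox{whenever }0<|z_+|=|z_-|\leq\delta\mbox{ and }H=0.
\end{equation}

The local unstable manifold is a graph over the $z_+$-plane, and $|z_+|$ increases strictly along its nontrivial orbits. So, for small $\e>0$, distinct points of its circle $|z_+|=\e$ lie on distinct orbits. One of them lies on the orbit of $u_0$. Taking initial data on a short arc of this circle, and translating $u_0$, we get a continuous family of solutions $u_\theta$, $\theta\in[0,\theta_0]$, with $H=0$ and $z\to0$ as $x\to-\infty$. By our assumption we can choose the arc so that $u_\theta$ is not homoclinic for any $\theta>0$.

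\medskip

{\bf Step 2.} Choose $x_0$ such that $|z_+|<|z_-|<\delta$ along $u_0$ for all $x\geq x_0$. Decreasing $\theta_0$, we may assume that every $u_\theta$ is defined at $x_0$ and satisfies the same inequalities at that point.

Let $\theta>0$. As long as $|z_+|\leq|z_-|$, the quantity $|z_-|$ decreases exponentially by \eqref{cone}. Since $u_\theta$ is not homoclinic, there is a first point $X(\theta)>x_0$ at which $|z_+|=|z_-|$, and this common value is not zero. By the last inequality in \eqref{cone}, $X$ is continuous on $(0,\theta_0]$. By continuous dependence and the choice of $x_0$, $X(\theta)\to+\infty$ as $\theta\to0$.

\medskip

{\bf Step 3.} We evaluate $z_\pm$ along $u_\theta$ at $X(\theta)$ and regard them as functions of $\theta$. By the second inequality in \eqref{cone}, $z_-$ has a continuous argument that tends to $-\infty$ as $\theta\to0$. By \eqref{notreal}, $z_+z_-$ has a continuous bounded argument. Hence $z_+/z_-=z_+z_-/z_-^2$ has modulus one, and its argument tends to $+\infty$.

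It follows that $z_+=z_-$ for some $\theta>0$. This means that $u_\theta'=u_\theta'''=0$ at $X(\theta)$. By uniqueness, $u_\theta$ is even about that point. It is therefore homoclinic, contrary to Step 1.
\end{proof}

\section{Decay estimates}

For $N=1$ the exponential decay follows from the stable manifold theorem. In any dimension it follows from Lemma \ref{green} by a standard weighted estimate.

\begin{theorem}
Let $N\geq1$, $\b\in(0,2)$, and let $u\in H^2(\R^N)\cap L^\infty(\R^N)$ solve \eqref{bridge}. Then $|u(x)|\leq Ce^{-\delta|x|}$ for some $C,\delta>0$.
\end{theorem}

\begin{proof}
We know that $u\to0$ at infinity and that $u=-G\star(e^u-1-u)$. Hence $|u|\leq C\,|G|\star u^2$. Take $\delta$ from Lemma \ref{green}, and let $h_n(x)=\min\{e^{\delta|x|},n\}$. Then $h_n(x)\leq e^{\delta|x-x'|}h_n(x')$ for all $x,x'$. So there is $C_1$, independent of $n$, such that
$$ \|h_nu\|_\infty\leq C_1\|h_nu^2\|_\infty. $$
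Choose $R$ with $C_1|u|\leq1/2$ outside $B(0,R)$. We obtain
$$ \|h_nu\|_\infty\leq\tfrac12\|h_nu\|_\infty+C_1e^{\delta R}\|u\|_\infty^2, $$
and the result follows by letting $n\to\infty$.
\end{proof}

\begin{remark}
We do not know whether the ground states are unique up to translation, whether they are even in $x_1$, or whether Theorem \ref{teo3} extends to $N\geq2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abl} L. van der Aalst, J.B. van den Berg and J.-P. Lessard, Periodic localized traveling waves in the two-dimensional suspension bridge equation, Nonlinearity 38 (2025).

\bibitem{ac} L. van der Aalst and M. Cadiot, Existence proofs of traveling wave solutions on an infinite strip for the suspension bridge equation and proof of orbital stability, preprint, 2025.

\bibitem{br} J. Bellazzini and D. Ruiz, Finite energy traveling waves for the Gross-Pitaevskii equation in the subsonic regime, Amer. J. Math. 145 (2023), 109--149.

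\bibitem{bblm} J.B. van den Berg, M. Breden, J.-P. Lessard and M. Murray, Continuation of homoclinic orbits in the suspension bridge equation: a computer-assisted proof, J. Differential Equations 264 (2018), 3086--3130.

\bibitem{bhmp} B. Breuer, J. Hor\'ak, P.J. McKenna and M. Plum, A computer-assisted existence and multiplicity proof for travelling waves in a nonlinearly supported beam, J. Differential Equations 224 (2006), 60--97.

\bibitem{champneys} A.R. Champneys, Subsidiary homoclinic orbits to a saddle-focus for reversible systems, Internat. J. Bifur. Chaos 4 (1994), 1447--1482.

\bibitem{cm} Y. Chen and P.J. McKenna, Traveling waves in a nonlinearly suspended beam: theoretical results and numerical observations, J. Differential Equations 136 (1997), 325--355.

\bibitem{devaney} R.L. Devaney, Homoclinic orbits in Hamiltonian systems, J. Differential Equations 21 (1976), 431--438.

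\bibitem{glqw} C. Gui, S. Lai, G. Qin and J. Wei, Planar Gross-Pitaevskii traveling waves at every subsonic speed, preprint, arXiv:2609.08906.

\bibitem{harterich} J. H\"arterich, Cascades of reversible homoclinic orbits to a saddle-focus equilibrium, Phys. D 112 (1998), 187--200.

\bibitem{hm} J. Hor\'ak and P.J. McKenna, Traveling waves in nonlinearly supported beams and plates, in: Nonlinear Equations: Methods, Models and Applications, Birkh\"auser, 2003, 197--215.

\bibitem{ir} I. Ianni and D. Ruiz, Ground and bound states for a static Schr\"odinger-Poisson-Slater problem, Commun. Contemp. Math. 14 (2012), 1250003.

\bibitem{ip} G. Iooss and M.-C. P\'erou\`eme, Perturbed homoclinic solutions in reversible 1:1 resonance vector fields, J. Differential Equations 102 (1993), 62--88.

\bibitem{jeanjean} L. Jeanjean, On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

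\bibitem{km} P. Karageorgis and P.J. McKenna, The existence of ground states for fourth-order wave equations, Nonlinear Anal. 73 (2010), 367--373.

\bibitem{lev} S. Levandosky, Stability and instability of fourth-order solitary waves, J. Dynam. Differential Equations 10 (1998), 151--188.

\bibitem{lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{maris} M. Mari\c s, Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity, Ann. of Math. 178 (2013), 107--182.

\bibitem{mw} P.J. McKenna and W. Walter, Travelling waves in a suspension bridge, SIAM J. Appl. Math. 50 (1990), 703--715.

\bibitem{pt} L.A. Peletier and W.C. Troy, Spatial Patterns: Higher Order Models in Physics and Mechanics, Birkh\"auser, 2001.

\bibitem{sw} S. Santra and J. Wei, Homoclinic solutions for fourth order traveling wave equations, SIAM J. Math. Anal. 41 (2009), 2038--2056.

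\bibitem{sv} D. Smets and J.B. van den Berg, Homoclinic solutions for Swift-Hohenberg and suspension bridge type equations, J. Differential Equations 184 (2002), 78--96.

\bibitem{stein} E.M. Stein, Harmonic Analysis, Princeton University Press, 1993.

\bibitem{struwe} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988), 19--64.

\bibitem{willem} M. Willem, Minimax Theorems, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
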